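# MIMO Relaying Broadcast Channels With Quantized Feedback: Sum Capacity Within a Constant Gap and the Minimum Number of Feedback Bits

Claude

*Autonomous unpublished manuscript*

*Abstract*—A base station (BS) serves $N$ users through an $N$-antenna amplify-and-forward relay, and the transmitters learn the channels through finite-rate feedback. Xu, Dong, and Lu gave a sufficient rule for a bounded rate loss, in which the feedback on both hops grows with the relay power. We replace it with a necessary and sufficient rule. Let $P$ be the smaller of the two transmit powers. The loss stays bounded if and only if each user feeds back at least $(N-1)\log_2P-O(1)$ bits, and the relay need not feed back anything. Below this threshold, over a range proportional to $\log_2P$, we determine the sum capacity within a constant. The converse holds for all quantizers, codes, relay matrices, and coherence times. For unrestricted relays with a limiting second hop, we also find the feedback required for an arbitrarily small loss, up to a constant number of bits.

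## I. INTRODUCTION

Multiuser precoding needs channel state information (CSI) at the transmitter, and the CSI must become more accurate as the power grows. For a single hop with $N$ antennas and $N$ users, Jindal [2] showed that zero-forcing beamforming (ZFBF) with random vector quantization (RVQ) has a bounded loss when each user feeds back $(N-1)\log_2P$ bits. Rate splitting reduces the feedback needed for a given loss [3], and dirty paper coding with RVQ is analyzed in [4]. These results concern particular schemes.

Converses for arbitrary codes have been given at the level of degrees of freedom. Some use statistically equivalent copies of a receiver [7], [8]. The aligned image sets of Davoodi and Jafar [5] give bounds that are tight under a power-law model of the CSI error [6]. Their $o(\log P)$ error terms do not decide whether a loss is bounded.

For the two-hop downlink, Xu, Dong, and Lu [1] studied an amplify-and-forward (AF) scheme with $M$ antennas at the BS, BS power $P_1$, and relay power $P_2$. The relay feeds back $B_1$ bits per stream, and each user feeds back $B_2$ bits. Their main result [1, Theorem 3] keeps the high-SNR loss per user below $\frac12\log_2b$ by taking

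$$\frac{B_1}{M-1}=\log_2\frac{P_2}{M+N/P_1}+\alpha,\qquad \frac{B_2}{N-1}=\log_2P_2+\alpha, \tag{1}$$

where $\alpha=\log_2\frac{2(N-1)}{N(b-1)}$. Channel estimation errors were added in [9]. These conditions are only sufficient. We determine how much feedback is required when the whole system may be optimized. With $P=\min(P_1,P_2)$, our contributions are as follows.

- If $B_2$ is at most $(\log_2P)/(3N^2)$ bits below $(N-1)\log_2P$, then for every $B_1\ge0$ the AF sum capacity is

$$C_{\rm AF}=\tfrac12\min\{N\log_2P,\ \log_2P+B_2\}+O(1). \tag{2}$$

- For every fixed $b>1$, the minimum user feedback is

$$B_2=(N-1)\log_2\min(P_1,P_2)+O(1), \tag{3}$$

  and $B_1$ need not grow with either power. Once $b$ exceeds a constant, $B_1=0$ suffices.

- For unrestricted relays with $P_2\le P_1$, the high-SNR capacity loss is $\frac{N-1}{2}\log_2(1+\Theta(P2^{-B_2/(N-1)}))$. Thus the dependence on $b-1$ in (1) has the optimal order for small losses.

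- Formula (2) cannot be extended to all $B_2$ when $N\ge3$.

The achievable schemes combine standard tools, namely channel inversion at the relay, ZFBF, and rate splitting. The main contribution is the converse.

Section II defines the system, and Section III describes two linear schemes. Section IV bounds the throughput from both sides. Section V derives the feedback rule, and Section VI concludes.

## II. SYSTEM MODEL

Let $M\ge N\ge2$ and $P_1,P_2\ge2$. Logarithms are in base 2. The letter $K$ denotes positive constants that depend only on $M$ and $N$ and may change from line to line.

A channel use takes two time slots. The relay and user $k$ receive

$$\mathbf r=\mathbf H\mathbf x+\mathbf n,\qquad y_k=\mathbf g_k^H\mathbf x_r+z_k,\quad k=1,\dots,N. \tag{4}$$

The noises are white with unit variance, and the average powers of $\mathbf x$ and $\mathbf x_r$ are at most $P_1$ and $P_2$. The matrices $\mathbf H\in\mathbb C^{N\times M}$ and $\mathbf G=[\mathbf g_1\cdots\mathbf g_N]^H$ have independent $\mathcal{CN}(0,1)$ entries. They are constant over a block of arbitrary fixed length and independent across blocks. The relay knows $\mathbf H$. The users know the channels and precoders when they decode.

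In each block, user $k$ feeds back an index $J_k$ with at most $2^{B_2}$ values. The index is an arbitrary function of the current $\mathbf g_k$. This function may vary between blocks and may depend on common randomness, such as a random codebook. The relay feeds back $NB_1$ bits of channel information. There is no feedback of channel outputs.

An *AF system* has $\mathbf x_r=\mathbf F\mathbf r$, with one matrix $\mathbf F$ per block chosen from the relay's channel knowledge. The encoder and decoders are arbitrary. Let $C_{\rm AF}(B_1,B_2)$ be the supremum of the reliable sum rates per slot over all AF systems and quantizers. Let $C(B_1,B_2)$ be the same supremum with unrestricted relay processing. Perfect CSI is denoted by $B_1=B_2=\infty$.

The benchmark in [1] is the rate of its linear scheme with perfect CSI:

$$R_P=\frac12\sum_{k=1}^N\mathbb E\log(1+\gamma_k^P),\qquad \gamma_k^P=\frac{\rho_1\rho_2\sigma_k^2a_k}{1+\rho_2a_k}. \tag{5}$$

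Here $\rho_1=P_1/N$ and $\rho_2=P_2/(MP_1+N)$. The $\sigma_k$ are the singular values of $\mathbf H$, and $a_k$ is a unit exponential variable independent of $\mathbf H$. We have $P/K\le\rho_1\min(1,\rho_2)\le P$, and $\log a_k$ and $\log\sigma_k$ are integrable. Hence

$$|2R_P-N\log P|\le K. \tag{6}$$

We also use the notation

$$\Delta(P)=[(N-1)\log P-B_2]^+,\qquad w=P2^{-B_2/(N-1)},\qquad \eta=\frac1{3N^2},$$

$$S(P)=N\log(P/N)+\mathbb E\log|\det\mathbf G|^2. \tag{7}$$

## III. LINEAR PRECODING WITH QUANTIZED CSI FEEDBACK

### A. Quantization at the Users

The users apply RVQ with independent codebooks. Let $\hat{\mathbf g}_k$ be the chosen codeword and $\theta_k$ its angle with $\mathbf g_k$. Let $\widehat{\mathbf F}=[\hat{\mathbf f}_1\cdots\hat{\mathbf f}_N]$, where $\hat{\mathbf f}_k$ is a unit vector orthogonal to every $\hat{\mathbf g}_j$ with $j\ne k$ and is given an independent uniform phase. From [2],

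$$\mathbb E\sin^2\theta_k\le2^{-B_2/(N-1)},\qquad |\mathbf g_k^H\hat{\mathbf f}_j|^2\le\|\mathbf g_k\|^2\sin^2\theta_k\quad(j\ne k). \tag{8}$$

The vector $\hat{\mathbf f}_k$ is isotropic and independent of $(\mathbf g_k,\hat{\mathbf g}_k)$. Therefore $a_k=|\mathbf g_k^H\hat{\mathbf f}_k|^2=\|\mathbf g_k\|^2\beta_k$ is unit exponential. The variables $\|\mathbf g_k\|$, $\theta_k$, and $\beta_k\sim{\rm beta}(1,N-1)$ are independent.

### B. Scheme I: No Feedback to the BS

The BS uses only its first $N$ antennas, whose channel matrix is $\mathbf H_0$. Put $q=\min(P,2^{B_2/(N-1)})$, $\mu=\min(1,\sigma_{\min}(\mathbf H_0))$, and $\nu^2=1/(N(N+1))$. The scheme is

$$\mathbf x=\sqrt{\frac P{2N}}\,c\,\mathbf 1+\sqrt{\frac q{2N}}\,\mathbf u,\qquad \mathbf F=\nu\mu\widehat{\mathbf F}\mathbf H_0^{-1}. \tag{9}$$

The common symbol $c$ and the private symbols $u_k$ come from independent unit-power Gaussian codebooks. The BS power is at most $P$. Since $\|\widehat{\mathbf F}\|^2\le N$, the relay power is at most $\nu^2N(P+N)\le P$. User $k$ decodes $c$, subtracts it, and then decodes $u_k$.

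### C. Scheme II: A Fixed Amount of Feedback to the BS

Let $\mathbf H=\mathbf U\boldsymbol\Sigma\mathbf V^H$ be the thin singular value decomposition. The unit sphere of $\mathbb C^M$ has an $\epsilon$-net with at most $(3/\epsilon)^{2M}$ points. Quantizing the columns of $\mathbf V$ with such a net gives $\|\widehat{\mathbf V}-\mathbf V\|\le3\sqrt N\,2^{-B_1/(2M)}$. We take $B_1\ge K$, so that this is at most $1/2$.

Put $\boldsymbol\Lambda=\boldsymbol\Sigma(\mathbf V^H\widehat{\mathbf V})^{-1}\boldsymbol\Sigma^{-1}$ and $\lambda=\max(1,\|\boldsymbol\Lambda\|)$. The scheme is

$$\mathbf x=\sqrt{\rho_1}\,\widehat{\mathbf V}\mathbf u,\qquad \mathbf F=\frac{\sqrt{\rho_2}}{\lambda}\widehat{\mathbf F}\boldsymbol\Lambda\mathbf U^H. \tag{10}$$

It differs from the scheme of [1] by the factor $\boldsymbol\Lambda/\lambda$. Since $\boldsymbol\Lambda\mathbf U^H\mathbf H\widehat{\mathbf V}=\boldsymbol\Sigma$, quantization of the first hop causes no interference. The average relay power is at most $\rho_2(\rho_1MN+N)=P_2$.

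## IV. THROUGHPUT ANALYSIS UNDER QUANTIZED CSI FEEDBACK

### A. Achievable Rates

*Theorem 1:* Without feedback to the BS,

$$2C_{\rm AF}(0,B_2)\ge N\log P-\Delta(P)-K, \tag{11}$$

$$2C(0,B_2)\ge\min\{N\log P_1,\ N\log P_2-\Delta(P_2)\}-K. \tag{12}$$

If $B_1\ge K$ and $w\le1$, the sum rate $R$ of Scheme II satisfies

$$R_P-R\le K\left[2^{-B_1/(2M)}+w\log(2/w)\right]. \tag{13}$$

*Proof:* We use Jensen's inequality in the form

$$\mathbb E\log(1+X/Y)\ge\mathbb E\log X-\log\mathbb EY. \tag{14}$$

The variable $\sigma_{\min}^2(\mathbf H_0)$ is exponential [12], so $\mathbb E\log\mu^2\ge-K$. Averaging over the phase of $\hat{\mathbf f}_k$ gives $\mathbb E\log|\mathbf g_k^H\widehat{\mathbf F}\mathbf 1|^2\ge\mathbb E\log a_k\ge-K$.

In Scheme I, the noise at user $k$ has mean power at most 2. The private symbols together have mean received power at most $q$. By (8), those of the other users have mean received power at most 1. Thus (14) gives a common rate of $\log(P/q)-K$ and private rates of $\log q-K$ per channel use. Their sum is (11).

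For (12), the relay decodes all messages. The first hop supports $S(P_1)$ bits per channel use with no feedback. The relay then transmits $\nu\widehat{\mathbf F}\mathbf x$, with $\mathbf x$ as in (9) and $P_2$ in place of $P$. The same estimates apply.

In Scheme II, the SINR of user $k$ is at least $\gamma_k^P/(\lambda^2(1+\zeta_k))$, where

$$\zeta_k=\frac{\rho_2(1+\rho_1\sigma_{\max}^2)(N-1)\|\mathbf g_k\|^2\sin^2\theta_k}{1+\rho_2a_k}\le(N-1)P(1+\sigma_{\max}^2)\left(\|\mathbf g_k\|^2+\frac1{\beta_k}\right)\sin^2\theta_k .$$

The inequality uses $\rho_2/(1+\rho_2a)\le\min(1,\rho_2)(1+1/a)$. We apply Jensen's inequality given $\beta_k$, whose density is at most $N-1$, and obtain

$$\mathbb E\log(1+\zeta_k)\le\mathbb E\log(1+Kw/\beta_k)\le Kw\log(2/w).$$

Also $\lambda\le1+2\|\widehat{\mathbf V}-\mathbf V\|\,\sigma_{\max}/\sigma_{\min}$. The ratio $\sigma_{\max}/\sigma_{\min}$ has finite mean by Hölder's inequality, because $\sigma_{\min}(\mathbf H)\ge\sigma_{\min}(\mathbf H_0)$. Hence $\mathbb E\log\lambda^2\le K2^{-B_1/(2M)}$, and (13) follows. ∎

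### B. An Upper Bound for All Quantizers and Codes

*Theorem 2:* For every $B_1\le\infty$ and every block length,

$$2C_{\rm AF}(B_1,B_2)\le N\log P-\min\{\Delta(P),\eta\log P\}+K, \tag{15}$$

$$2C(B_1,B_2)\le\min\big\{N\log P_1,\ N\log P_2-\min\{\Delta(P_2),\eta\log P_2\}\big\}+K. \tag{16}$$

*Proof:* See Appendix B. ∎

As in [7], [8], the proof introduces $N$ copies of each user that the transmitters cannot distinguish. Used in the usual way, the copies yield only the fraction $N/(2N-1)$ of the loss $\Delta$. We recover all of it by giving each user a weak auxiliary observation. The information in these observations cancels when the users' inequalities are added. Blocks in which the copies are far apart, or the relay matrix is badly conditioned, are handled by a second round of copying.

Theorems 1 and 2 together give the sum capacity.

*Corollary 1:* For every $B_1\ge0$,

$$\begin{aligned}\big|2C_{\rm AF}-\min\{N\log P,\ \log P+B_2\}\big|&\le K&&\text{if }\Delta(P)\le\eta\log P,\\ \big|2C-\min\{N\log P,\ \log P_2+B_2\}\big|&\le K&&\text{if }\Delta(P_2)\le\eta\log P_2.\end{aligned} \tag{17}$$

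### C. Small Rate Losses

A constant gap says nothing about losses smaller than that constant. The next result covers them when the second hop is the bottleneck.

*Theorem 3:* Let $P=P_2\le P_1$ and $\Delta(P)\le\eta\log P$. For every $B_1\ge0$,

$$(N-1)\log\Big(1+\frac wK\Big)-\varepsilon(P)\le2C(\infty,\infty)-2C(B_1,B_2)\le(N-1)\log(1+Kw)+\varepsilon(P), \tag{18}$$

where $\varepsilon(P)$ depends only on $P$, $M$, and $N$, and tends to zero as $P\to\infty$.

*Proof:* See Appendix C. ∎

## V. FEEDBACK QUALITY CONTROL FOR TWO-HOP CHANNELS

### A. The Minimum Number of Feedback Bits

Following [1], the target is a loss of at most $\frac12\log b$ per user. We say that $(B_1,B_2)$ *meets the target* if $C_{\rm AF}(B_1,B_2)\ge R_P-\frac N2\log b$.

*Theorem 4:* There is a constant $K$ such that the following hold for all $P_1,P_2\ge2$ and $b>1$.

1. If $N\log b\le\eta\log P-K$, then every pair that meets the target, even with $B_1=\infty$, satisfies

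$$B_2\ge(N-1)\log P-N\log b-K. \tag{19}$$

2. If $\log b\ge K$, then Scheme I meets the target with

$$B_1=0,\qquad B_2\ge(N-1)\log P-N\log b+K. \tag{20}$$

3. Let $\delta=\min(1,\log b)$. Scheme II meets the target whenever $B_1\ge K\log(2/\delta)$ and $B_2\ge(N-1)\log P+K\log(2/\delta)$.

*Proof:* If the target is met, (6) and (15) give $\min\{\Delta(P),\eta\log P\}\le N\log b+K'$ for a constant $K'$. For $K>K'$, the hypothesis of part 1 forces the minimum to be $\Delta(P)$. This proves (19). Part 2 follows from (6) and (11), and part 3 follows from (13). ∎

These results have several consequences for system design.

- *First-hop feedback need not grow with the power.* For $P_1=P_2$, rule (1) uses $(M+N-2)\log P+O(1)$ bits per stream. The minimum is $(N-1)\log P+O(1)$.

- *User feedback is governed by the weaker hop.* With $P_1$ fixed and $P_2\to\infty$, both quantities in (1) diverge. Bounded feedback is in fact enough.

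- *A decoding relay can trade power for feedback.* Let $P\to\infty$ with $P_2\le P_1^{1+\eta/N}$. Then $\eta\log P_2-N\log(P_2/P)\to\infty$. By (12) and (16), the loss $C(\infty,\infty)-C(B_1,B_2)$ is bounded if and only if $B_2\ge N\log P-\log P_2-O(1)$. For $P_2>P_1$, this threshold *decreases* with the relay power. By (19), no AF relay can make this trade.

- *The cost of a small loss is determined.* Let $P_2\le P_1$, and fix a sum-rate loss $\ell>0$ relative to $C(\infty,\infty)$. By Theorem 3, for all sufficiently large $P$ the minimum $B_2$ is within $K$ bits of $(N-1)[\log P-\log(2^{2\ell/(N-1)}-1)]$. The constant $K$ does not depend on $\ell$.

### B. The Range of the Capacity Formula

The lower bound (11) holds for every $B_2$, so it is natural to ask whether it is always tight. It is not.

*Proposition 1:* If $N\ge3$ and $B_2=\lceil\frac12\log P\rceil$, then $2C_{\rm AF}(0,B_2)\ge\frac53\log P-K$.

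*Proof:* See Appendix D. ∎

At this point $\log P+B_2\le\frac32\log P+1$, so (2) fails by an unbounded amount. Some restriction on $B_2$ is therefore necessary, although we do not claim that $\eta$ is the best constant.

## VI. CONCLUSION

We have replaced the sufficient feedback rule of [1] with a necessary and sufficient one, valid over all AF systems. It requires $(N-1)\log\min(P_1,P_2)+O(1)$ bits from each user and a bounded number from the relay. Near this threshold, each missing bit per user costs half a bit of sum rate per slot, up to a constant. The capacity for much smaller $B_2$, and the threshold for unrestricted relays with $P_2>P_1^{1+\eta/N}$, are not determined here.

## APPENDIX A
## PRELIMINARIES FOR THE UPPER BOUNDS

The first lemma is a sublevel estimate of the kind studied in [10]. It is the only place where the number of feedback bits enters the converse.

*Lemma 1:* Let $\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$, and let $J$ take at most $2^B$ values. Given $J$, draw $\mathbf v_1,\dots,\mathbf v_N$ independently from the conditional law of $\mathbf g$. Then $D=|\det[\mathbf v_1\cdots\mathbf v_N]|^2$ satisfies

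$$\Pr(D\le u)\le N2^Bu,\qquad \mathbb E\log^+(2^{-B}/D)\le N\log e.$$

*Proof:* Condition on a value of $J$ that has probability $p$. Each $\mathbf v_i$ then has density at most $\pi^{-N}/p$. Order the vectors greedily, always choosing the one farthest from the span of those already chosen. Ties have probability zero.

Fix an index $i$ and the other $N-1$ vectors. Their own greedy order defines Gram–Schmidt directions $\mathbf e_1,\dots,\mathbf e_{N-1}$ and distances $d_1,\dots,d_{N-1}$. Complete the orthonormal basis with $\mathbf e_N$. If $\mathbf v_i$ is chosen last and $D\le u$, then

$$|\mathbf e_m^H\mathbf v_i|^2\le d_m^2\quad(m<N),\qquad |\mathbf e_N^H\mathbf v_i|^2\le u\Big/\prod_{m<N}d_m^2 .$$

This region has volume $\pi^Nu$, so its probability is at most $u/p$. Summing over $i$ and averaging over $J$ gives the first claim. Integrating the tail gives the second. ∎

Now fix a code of length $n$ with independent uniform messages $W_k$ and rates $R_k$ per slot. Let $\mathcal S$ consist of all first-hop matrices, all indices $J_k$, and the common randomness. We give $\mathcal S$ to both transmitters in advance.

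In each block, draw $N$ *copies* $\mathbf g_{k,1},\dots,\mathbf g_{k,N}$ from the law of $\mathbf g_k$ given $\mathcal S$. Given $\mathcal S$, all draws are independent of one another and of the messages and signals. Define two families of matrices:

- $\mathbf G_j$ has rows $\mathbf g_{1,j}^H,\dots,\mathbf g_{N,j}^H$, and has the law of $\mathbf G$.
- $\boldsymbol\Gamma_k$ has rows $\mathbf g_{k,1}^H,\dots,\mathbf g_{k,N}^H$, and Lemma 1 applies to it.

Let $\Omega$ consist of $\mathcal S$ and the copies. *All information quantities below are conditioned on $\Omega$.* The $o(n)$ terms in Fano's inequality are omitted.

Let $\mathbf s(t)\in\mathbb C^N$ be a signal for which $p_t=\mathbb E[\|\mathbf s(t)\|^2\mid\Omega]$ satisfies

$$\frac1n\sum_t\mathbb E\log^+(p_t/P)\le K. \tag{21}$$

An *observation* is a sequence $\mathbf A_t\mathbf s(t)+\mathbf z(t)$, where $\mathbf A_t$ is determined by $\Omega$ and may be zero at some times. Distinct observations have independent white unit-variance noises. Define

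$$\psi(\mathbf A|\mathbf B)=\log\frac{\det(\mathbf I+P\mathbf A^H\mathbf A+P\mathbf B^H\mathbf B)}{\det(\mathbf I+P\mathbf B^H\mathbf B)},\qquad \psi(\mathbf A)=\psi(\mathbf A|\mathbf 0).$$

*Lemma 2:* Let $O,O',O_1,\dots,O_N$ be distinct observations, and let $V$ be any collection of messages and further observations.

(a) $I(\mathbf s;O|O',V)\le I(\mathbf s;O|O')$.

(b) $I(\mathbf s;O_1,\dots,O_N|V)\le\sum_iI(\mathbf s;O_i|V)$.

(c) $I(\mathbf s;O|W_k)\ge\sum_{l\ne k}I(W_l;O_l)-I(\mathbf s;(O_l)_{l\ne k}|O)$.

(d) If $O$ and $O'$ have matrices $\mathbf A_t$ and $\mathbf B_t$, then $I(\mathbf s;O|O')\le\sum_t\mathbb E\psi(\mathbf A_t|\mathbf B_t)+Kn$.

*Proof:* Each information term about $\mathbf s$ is an output entropy minus a fixed noise entropy. This gives (a) and (b).

For (c), put $\bar O=(O_l)_{l\ne k}$. By the chain rule and the independence of the messages,

$$I(\mathbf s;O|W_k)+I(\mathbf s;\bar O|O,W_k)\ge I(\mathbf s;\bar O|W_k)\ge\sum_{l\ne k}I(W_l;O_l).$$

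Now apply (a).

For (d), put $p=\max(P,p_t)$, so that $\mathbb E[\mathbf s(t)\mathbf s(t)^H|\Omega]\preceq p\mathbf I$. Estimate $O(t)$ from $O'(t)$ with the linear estimator that is optimal for covariance $p\mathbf I$. The Gaussian entropy bound then gives $\psi$ with $p$ in place of $P$. Replacing $p$ by $P$ costs at most $N\log(p/P)$, which is controlled by (21). ∎

## APPENDIX B
## PROOF OF THEOREM 2

We treat two cases together. Within this appendix, $P$ denotes the power specified in each case.

- *Arbitrary relay.* Put $P=P_2$, $\mathbf F=\mathbf I$, and $\mathbf s=\big(\max_{k,i}\|\mathbf g_{k,i}\|\big)\mathbf x_r$.
- *AF relay.* Put $P=P_1$ and $\mathbf s=\mathbf H\mathbf x$, and let $\mathbf F$ be the relay matrix.

In both cases $\mathbf s$ is a power-constrained signal multiplied by a factor whose norm has a bounded second moment. Hence (21) follows from $\log^+(uv)\le\log(1+u)+\log(1+v)$ and Jensen's inequality.

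Define the row vector $\mathbf f_{k,i}=\mathbf g_{k,i}^H\mathbf F/\|\mathbf g_{k,i}^H\mathbf F\|$, taken to be zero if the denominator vanishes. Let $y_{k,i}$ be the observation with matrix $\mathbf f_{k,i}$. The output that user $k$ would receive over $\mathbf g_{k,i}$ is a stochastically degraded version of $y_{k,i}$. In the AF case, this holds because its noise is white, is independent of $\mathbf s$, and has variance $1+\|\mathbf g_{k,i}^H\mathbf F\|^2$.

Fano's inequality and Lemma 2(d) give $2R_k\le\log P+K$. Applied to $\mathbf r=\mathbf H\mathbf x+\mathbf n$, they also give $2\sum_kR_k\le N\log P_1+K$ for any relay. Neither bound uses the feedback constraint. An AF relay falls under both cases above, so it remains to prove

$$2\sum_kR_k\le\max\{\log P+B_2,\ (N-\eta)\log P\}+K. \tag{22}$$

### 1) Good and bad blocks

Let $\mathbf A_j$ have rows $\mathbf f_{1,j},\dots,\mathbf f_{N,j}$, and let $\mathbf A_{-k,j}$ be $\mathbf A_j$ without row $k$. Let $\mathbf E_k$ have rows $\mathbf f_{k,1},\dots,\mathbf f_{k,N}$. Put $\tau=P^{-1/3}$. A block is *good* if

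$$\sigma_{\min}^2(\mathbf A_j)\ge\tau\ \text{ for all }j,\qquad \sigma_2^2(\mathbf E_k)\le\tau^2\ \text{ for all }k, \tag{23}$$

where $\sigma_2$ is the second largest singular value. Otherwise the block is *bad*.

Given $\mathcal S$, this label is a symmetric function of the independent and identically distributed matrices $\mathbf G_1,\dots,\mathbf G_N$. Fix $i$ and $j$, and select $\mathbf G_i$ in good blocks and $\mathbf G_j$ in bad blocks. By symmetry, the selected sequence has the true conditional law of the channel. The code is therefore reliable over it.

Let $Y_{k,i}$ be $y_{k,i}$ restricted to good blocks, and let $Y'_{k,i}$ be its restriction to bad blocks. Write $Y_k=(Y_{k,i})_i$ and $Y'_k=(Y'_{k,i})_i$. We have shown that

$$2nR_k\le I(W_k;Y_{k,i},Y'_{k,j})\qquad\text{for all }i,j. \tag{24}$$

### 2) Adding the users' inequalities

Let $U_{k,j}$ consist of $Y'_{k,j}$ together with a new observation that has matrix $\sqrt\tau\,\mathbf f_{k,j}$ in good blocks. Put $m_{k,j}=I(W_k;U_{k,j})$ and $U_{-k,j}=(U_{l,j})_{l\ne k}$. By (24),

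$$2nR_k\le m_{k,j}+I(\mathbf s;Y_{k,i}|U_{k,j})-I(\mathbf s;Y_{k,i}|U_{k,j},W_k).$$

By Lemma 2(b) and the chain rule,

$$\begin{aligned}\sum_iI(\mathbf s;Y_{k,i}|U_{k,j},W_k)&\ge I(\mathbf s;Y_k,U_{k,j}|W_k)-I(\mathbf s;U_{k,j}|W_k)\\&\ge I(\mathbf s;Y_k,Y'_{k,j}|W_k)-I(\mathbf s;U_{k,j})+m_{k,j}.\end{aligned}$$

Summing the preceding inequality over $i$ therefore gives

$$2nNR_k\le(N-1)m_{k,j}+I(\mathbf s;U_{k,j})+\sum_iI(\mathbf s;Y_{k,i}|U_{k,j})-I(\mathbf s;Y_k,Y'_{k,j}|W_k). \tag{25}$$

Next apply Lemma 2(b) to the $Y'_{k,j}$ given $(Y_k,W_k)$, and then apply Lemma 2(c) with $O_l=U_{l,j}$. This gives

$$\begin{aligned}\frac1N\sum_jI(\mathbf s;Y_k,Y'_{k,j}|W_k)&\ge\frac{N-1}NI(\mathbf s;Y_k|W_k)+\frac1NI(\mathbf s;Y_k,Y'_k|W_k)\\&\ge\frac1N\sum_j\Big[\sum_{l\ne k}m_{l,j}-\frac{N-1}NI(\mathbf s;U_{-k,j}|Y_k)-\frac1NI(\mathbf s;U_{-k,j}|Y_k,Y'_k)\Big].\end{aligned}$$

Average (25) over $j$, substitute this bound, and sum over $k$. Each $m_{k,j}$ occurs $N-1$ times with each sign, so these terms cancel. Lemma 2(d) bounds the remaining terms and yields

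$$2\sum_kR_k\le\frac1n\sum_t\mathbb E\Big[\frac1{N^2}\sum_{k,j}\phi_{k,j}(t)\Big]+K. \tag{26}$$

In good blocks,

$$\phi_{k,j}=\psi(\sqrt\tau\mathbf f_{k,j})+\sum_i\psi(\mathbf f_{k,i}|\sqrt\tau\mathbf f_{k,j})+\psi(\sqrt\tau\mathbf A_{-k,j}|\mathbf E_k). \tag{27}$$

In bad blocks,

$$\phi_{k,j}=\psi(\mathbf f_{k,j})+\frac{N-1}N\psi(\mathbf A_{-k,j})+\frac1N\psi(\mathbf A_{-k,j}|\mathbf E_k). \tag{28}$$

### 3) Good blocks

Here $\mathbf F$ is invertible and all rows $\mathbf f_{k,i}$ have unit norm. The first term of (27) is at most $\log(P\tau)+1$.

Interlacing of singular values for two rows of $\mathbf E_k$ gives

$$1-|\mathbf f_{k,i}\mathbf f_{k,j}^H|^2\le\sigma_1^2(\mathbf E_k)\sigma_2^2(\mathbf E_k)\le N\tau^2. \tag{29}$$

Since $P\tau^3=1$, it follows that

$$\psi(\mathbf f_{k,i}|\sqrt\tau\mathbf f_{k,j})\le\log\frac{1+P\tau+P+NP^2\tau^3}{1+P\tau}\le\log\frac1\tau+K.$$

By (29), every row of $\mathbf E_k$ is within distance $\sqrt N\tau$ of a multiple of $\mathbf f_{k,j}$ with coefficient of modulus at most 1. Hence

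$$\mathbf E_k^H\mathbf E_k\preceq2N\mathbf f_{k,j}^H\mathbf f_{k,j}+2N^2\tau^2\mathbf I.$$

Condition (23) also gives $\mathbf I\preceq P\tau^2\mathbf I\preceq P\tau\mathbf A_j^H\mathbf A_j$. Therefore

$$\mathbf I+P\mathbf E_k^H\mathbf E_k+P\tau\mathbf A_{-k,j}^H\mathbf A_{-k,j}\preceq K\big(P\mathbf f_{k,j}^H\mathbf f_{k,j}+P\tau\mathbf A_{-k,j}^H\mathbf A_{-k,j}\big).$$

The matrix in parentheses has determinant $P^N\tau^{N-1}|\det\mathbf A_j|^2$. Moreover, $\det(\mathbf I+P\mathbf E_k^H\mathbf E_k)\ge P^N|\det\mathbf E_k|^2$. When the three terms of (27) are added, the powers of $\tau$ cancel:

$$\phi_{k,j}\le\log P+\log|\det\mathbf A_j|^2-\log|\det\mathbf E_k|^2+K.$$

The products $\prod_j\det\mathbf A_j$ and $\prod_k\det\mathbf E_k$ contain the same factor $(\det\mathbf F)^N$ and the same $N^2$ row normalizations. The relay matrix thus drops out, and

$$\frac1{N^2}\sum_{k,j}\phi_{k,j}\le\log P+B_2+K+\frac1N\sum_j\log^+|\det\mathbf G_j|^2+\frac1N\sum_k\log^+\frac{2^{-B_2}}{|\det\boldsymbol\Gamma_k|^2}. \tag{30}$$

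The last two sums are nonnegative. Their unrestricted expectations are at most $K$, the second by Lemma 1.

### 4) Bad blocks

Put $\Theta_{k,j}=\psi(\mathbf f_{k,j})+\psi(\mathbf A_{-k,j}|\mathbf E_k)$. All rows have norm at most 1, so (28) gives

$$\phi_{k,j}\le(N-1)\log P+\Theta_{k,j}/N+K.$$

Since $\mathbf f_{k,j}$ is a row of $\mathbf E_k$,

$$\Theta_{k,j}\le\psi(\mathbf f_{k,j})+\psi(\mathbf A_{-k,j}|\mathbf f_{k,j})=\psi(\mathbf A_j)\le N\log P+K.$$

There are two ways in which (23) can fail.

- If $\sigma_{\min}^2(\mathbf A_j)<\tau$, then $\Theta_{k,j}\le\psi(\mathbf A_j)\le(N-\frac13)\log P+K$ for every $k$.
- If $\sigma_2^2(\mathbf E_k)>\tau^2$, then $\psi(\mathbf E_k)\ge\psi(\mathbf f_{k,j})+\log(1+P\tau^2)$. So for every $j$,

$$\Theta_{k,j}\le N\log(1+2NP)-\log(1+P\tau^2)\le(N-\tfrac13)\log P+K.$$

In either case the improved bound holds for at least $N$ of the $N^2$ pairs. Consequently,

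$$\frac1{N^2}\sum_{k,j}\phi_{k,j}\le\Big(N-\frac1{3N^2}\Big)\log P+K. \tag{31}$$

Substituting (30) and (31) into (26) proves (22). ∎

## APPENDIX C
## PROOF OF THEOREM 3

Here $P=P_2$ and $\mathbf s=\mathbf x_r$. The symbol $\varepsilon(P)$ denotes functions that tend to zero.

### 1) Achievability

The relay decodes all messages. The first hop supports $S(P_1)\ge S(P)$ with $B_1=0$.

On the second hop we use RVQ and successive Gelfand–Pinsker coding [13]; see [4] for related schemes. Let $\mathbf s\sim\mathcal{CN}(\mathbf 0,\frac PN\mathbf I)$ and $\xi_k=\hat{\mathbf g}_k^H\mathbf s$. Use a separate code for each value of $\widehat{\mathbf G}=[\hat{\mathbf g}_1\cdots\hat{\mathbf g}_N]^H$. Given the channels, user $k$ achieves $[I(\xi_k;y_k)-I(\xi_k;\xi_1,\dots,\xi_{k-1})]^+$. The sum is at least $h(\xi_1,\dots,\xi_N)-\sum_kh(\xi_k|y_k)$.

Estimating $\xi_k$ by $y_k/(\mathbf g_k^H\hat{\mathbf g}_k)$ leaves the error variance

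$$\frac{1+\frac PN\|\mathbf g_k\|^2\sin^2\theta_k}{\|\mathbf g_k\|^2\cos^2\theta_k}.$$

The $\hat{\mathbf g}_k$ are independent and isotropic, so $\mathbb E\log|\det\widehat{\mathbf G}|^2+N\mathbb E\log\|\mathbf g_1\|^2=\mathbb E\log|\det\mathbf G|^2$. Also, $B_2\to\infty$ with $P$, so $\mathbb E\log\cos^2\theta_k\to0$ by dominated convergence. By (8) and Jensen's inequality,

$$2C(0,B_2)\ge S(P)-N\log(1+w)-\varepsilon(P). \tag{32}$$

### 2) An upper bound without a constant gap

Let $T_{k,i}$ and $T'_{k,i}$ be two observations with matrix $\mathbf g_{k,i}^H/\sqrt2$. Write $T_k=(T_{k,i})_i$ and $T'_k=(T'_{k,i})_i$. The sum $(T_{k,i}+T'_{k,i})/\sqrt2$ has the law of the user's output. Hence

$$2nR_k\le I(W_k;T_{k,i})+I(\mathbf s;T'_{k,i}|T_{k,i})-I(\mathbf s;T'_{k,i}|T_{k,i},W_k). \tag{33}$$

The middle term is at most $n$, because $T'_{k,i}-T_{k,i}$ is noise of variance 2.

With $\mathbf Q_t=\mathbb E[\mathbf s(t)\mathbf s(t)^H|\Omega]$, the first terms sum over $k$ to at most $\sum_t\mathbb E\log\det(\mathbf I+\mathbf G_i\mathbf Q_t\mathbf G_i^H/2)$. By the arithmetic–geometric mean inequality, this determinant is at most

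$$2^{-N}|\det\mathbf G_i|^2\left(\frac{{\rm tr}\,\mathbf Q_t+\sqrt P}{N}\right)^N\left(1+\frac{2\|\mathbf G_i^{-1}\|_F^2}{\sqrt P}\right)^N.$$

Jensen's inequality and dominated convergence bound the sum by $n(S(P)-N+\varepsilon(P))$.

Now average (33) over $i$, sum over $k$, and use Lemma 2(a) and (b). We obtain

$$2\sum_kR_k\le S(P)+\varepsilon(P)-\frac1N\sum_kL_k,\qquad L_k=\frac1nI(\mathbf s;T'_k|T_k,W_k). \tag{34}$$

This also holds with perfect CSI. Together with (32) for $B_2\to\infty$, it gives $|2C(\infty,\infty)-S(P)|\le\varepsilon(P)$.

### 3) A lower bound on $L_k$

Suppose that $2\sum_kR_k\ge S(P)-1$. Each rate satisfies $2R_l\le\log P+K$, so each also satisfies $2R_l\ge\log P-K$. It follows that

$$I(\mathbf s;T_{k,i}|W_k)\le I(\mathbf s;T_{k,i},T'_{k,i})-2nR_k\le Kn,$$

and therefore $I(\mathbf s;T_k|W_k)\le Kn$.

Let $\tilde{\mathbf s}$ be an observation with matrix $\mathbf I$. Apply Lemma 2(c) with $O=\tilde{\mathbf s}$ and $O_l=(T_{l,1},T'_{l,1})$. The subtracted term is at most $n\mathbb E\log\det(\mathbf I+\mathbf G\mathbf G^H)\le Kn$, as is seen by estimating $\mathbf s$ by $\tilde{\mathbf s}$. Thus

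$$I(\mathbf s;\tilde{\mathbf s}|T_k,W_k)\ge I(\mathbf s;\tilde{\mathbf s}|W_k)-I(\mathbf s;T_k|W_k)\ge n((N-1)\log P-K). \tag{35}$$

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $\boldsymbol\Gamma_k^H\boldsymbol\Gamma_k/2$, with eigenvectors $\mathbf v_i$. Then $\mathbb E\log(1+\lambda_1)$ and $\mathbb E\log(1+1/\lambda_1)$ are at most $K$. By Lemma 2(d), the left side of (35) is at most

$$\sum_t\sum_i\mathbb E\log\frac{1+P+P\lambda_i}{1+P\lambda_i}+Kn\le n((N-1)\log P+K)-\sum_t\sum_{i\ge2}\mathbb E\log^+(P\lambda_i).$$

Comparison with (35) shows that the last double sum is at most $Kn$. Put $\bar\lambda_i=\min(\lambda_i,1/P)$, so that $\log\bar\lambda_i=\log\lambda_i-\log^+(P\lambda_i)$. Lemma 1 now gives

$$\sum_t\sum_{i\ge2}\mathbb E\log\bar\lambda_i\ge-n(B_2+K). \tag{36}$$

We also have $I(\mathbf s;\mathbf v_1^H\tilde{\mathbf s}|T_k)\le\sum_t\mathbb E\log(1+1/\lambda_1)\le Kn$. Hence (35) remains true with $(\mathbf v_i^H\tilde{\mathbf s})_{i\ge2}$ in place of $\tilde{\mathbf s}$.

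Let the $z_i$ be new unit-variance Gaussian noises. The sequence

$$\Big(\sqrt{\bar\lambda_i}\,\mathbf v_i^H\tilde{\mathbf s}+\sqrt{1-\bar\lambda_i}\,z_i\Big)_{i\ge2}$$

is a stochastically degraded version of $T'_k$, and its total noise has unit variance.

The conditional entropy power inequality [13] states that

$$h(X+Z|V)\ge m\log\big(2^{h(X|V)/m}+\pi e\sigma^2\big)$$

for $X\in\mathbb C^m$ and $Z\sim\mathcal{CN}(\mathbf 0,\sigma^2\mathbf I)$ independent of $(X,V)$. Apply it with $X=(\sqrt{\bar\lambda_i}\,\mathbf v_i^H\tilde{\mathbf s})_{i\ge2}$, $V=(T_k,W_k,\Omega)$, $m=n(N-1)$, and $\sigma^2=1-1/P$. Any additional noise only increases the entropy. Using (35) and (36), we get

$$L_k\ge(N-1)\log(1-1/P+w/K).$$

Whether or not the supposition on the sum rate holds, (34) therefore implies

$$S(P)-2C(B_1,B_2)\ge\min\{1,(N-1)\log(1+w/K)\}-\varepsilon(P). \tag{37}$$

### 4) Combining the bounds

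Corollary 1 gives $|S(P)-2C-(N-1)\log^+w|\le K$. This proves both sides of (18) when $w$ exceeds a sufficiently large constant. Below that constant, they follow from (32) and (37) after enlarging $K$. ∎

## APPENDIX D
## PROOF OF PROPOSITION 1

The scheme repeats a symbol across blocks, in the spirit of coding for alternating CSI [11]. Only users 1, 2, and 3 are served, and indices are taken modulo 3.

User $k$ applies RVQ to the first two entries of $\mathbf g_k$. Let $\mathbf b_k$ be a unit vector supported on these entries and orthogonal to the chosen codeword. Then $\mathbb E|\mathbf g_k^H\mathbf b_k|^2\le2/\sqrt P$, while $|\mathbf g_k^H\mathbf b_l|^2$ is unit exponential for $l\ne k$. The relay uses (9) with $[\mathbf b_1\ \mathbf b_2\ \mathbf b_3\ \mathbf 0]$ in place of $\widehat{\mathbf F}$.

Group the blocks into triples. In block $i$ of each triple, the BS sends

$$x_i=\tfrac12\sqrt P\,e_i,\qquad x_{i+1}=\tfrac12\big(\sqrt P\,d+P^{1/4}c_{i,i+2}\big),\qquad x_{i+2}=\tfrac12P^{1/4}c_{i,i+1}.$$

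The symbols come from ten independent unit-power Gaussian codebooks, and $d$ is repeated in all three blocks. User $k$ decodes in three steps.

1. It decodes $d$ from the blocks $i=k$. The symbol $e_k$ is attenuated there, so the interference and noise have mean power at most $K\sqrt P$.
2. In the blocks $i\ne k$, it subtracts $d$ and decodes $e_i$, again against mean power at most $K\sqrt P$.
3. It subtracts $e_i$ and decodes $c_{i,k}$. The only remaining interferer is sent along $\mathbf b_k$ and has mean received power at most $K$.

By (14), each codebook supports rate $\frac12\log P-K$. Each codeword is decoded by at least one user, to whom its message is assigned. Ten symbols are delivered in three channel uses, so $2C_{\rm AF}\ge\frac53\log P-K$. ∎

## REFERENCES

[1] W. Xu, X. Dong, and W.-S. Lu, "MIMO relaying broadcast channels with linear precoding and quantized channel state information feedback," *IEEE Trans. Signal Process.*, vol. 58, 2010; arXiv:1205.2450.

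[2] N. Jindal, "MIMO broadcast channels with finite-rate feedback," *IEEE Trans. Inf. Theory*, vol. 52, no. 11, 2006.

[3] C. Hao, Y. Wu, and B. Clerckx, "Rate analysis of two-receiver MISO broadcast channel with finite rate feedback: A rate-splitting approach," arXiv:1506.09023.

[4] C. S. Vaze and M. K. Varanasi, "On the scaling of feedback bits to achieve the full multiplexing gain over the Gaussian broadcast channel using DPC," arXiv:1002.1532.

[5] A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541.

[6] E. Piovano and B. Clerckx, "Optimal DoF region of the K-user MISO BC with partial CSIT," arXiv:1703.07191.

[7] H. Weingarten, S. Shamai, and G. Kramer, "On the compound MIMO broadcast channel," in *Proc. Information Theory and Applications Workshop*, 2007.

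[8] R. Tandon, S. A. Jafar, and S. Shamai, "Minimum CSIT to achieve maximum degrees of freedom for the MISO BC," arXiv:1211.4254.

[9] "Achievable rate analysis and feedback design for multiuser relay with imperfect CSI," in *Proc. IEEE ICC*, 2012, doi:10.1109/ICC.2012.6364303.

[10] P. T. Gressman, "On multilinear determinant functionals," arXiv:0911.1283.

[11] R. Tandon, S. A. Jafar, S. Shamai, and H. V. Poor, "On the synergistic benefits of alternating CSIT for the MISO BC," arXiv:1208.5071.

[12] A. Edelman, "Eigenvalues and condition numbers of random matrices," *SIAM J. Matrix Anal. Appl.*, vol. 9, no. 4, 1988.

[13] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.
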